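# Bayesian phase transition for the critical long-range Ising model: Enlarged replica symmetry fixes the threshold exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian measurements of the pair energies of a critical Ising model have an enlarged replica symmetry at strength $\Gamma=J/2$. Perturbative and numerical work identifies this point with the transition into the strong-measurement phase. We prove the identification for interactions decaying as $r^{-d-\alpha}$, with $0<\alpha<1$, in every dimension $d\ge1$. Edwards-Anderson order is absent for $\Gamma\le J/2$, is present for every $\Gamma>J/2$, and sets in continuously. The result holds inside and outside the mean-field regime, including where the epsilon expansion does not apply. It extends to any $\alpha<d$ for which the unmeasured susceptibility has long-range scaling. For nearest-neighbor interactions we obtain the absence of order and the continuity, but not the presence of order just above $J/2$.

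## I. Introduction

How precisely must we measure the pair energies of a critical Ising configuration in order to learn the relative orientation of two remote spins? Nahum and Jacobsen [1] and Pütz *et al.* [2] found a transition as a function of the measurement strength $\Gamma$. Above it, the Edwards-Anderson correlator $\mathbb E\langle S_xS_y\rangle^2$ of the conditioned ensemble has long-range order.

For Gaussian errors, Wiese, Das and Nahum [3] and Patil *et al.* [4] discovered an enlarged replica symmetry at $\Gamma=J/2$, where $J$ is the Ising coupling. At this "higher Nishimori" point, the overlap of two posterior samples is itself a critical Ising configuration. Both works identify the point with the transition, by analogy with the spin glass [5]. Reference [3] supports this with simulations and with epsilon expansions for short-range and power-law interactions. The short-range expansion has since reached five loops, although it does not yet give reliable exponents [6]. Consequences of the symmetry in other models appear in Refs. [7,8], and a related mapping in Ref. [9].

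The symmetry alone does not locate the transition. It shows that the correlator decays as a power law at $\Gamma=J/2$, but power-law decay also occurs throughout the weak-measurement phase. One still has to exclude an interval above $J/2$ without order. Existing arguments do so through an assumed or perturbatively computed flow diagram. Rigorous results on ordering along the ordinary Nishimori line, such as Refs. [10,11], concern sufficiently strong measurement and do not determine a threshold.

Here we close this gap for the long-range models of Ref. [3], with interactions and measurements decaying at the same rate. We prove that **the threshold is exactly $\Gamma=J/2$ and that the transition is continuous**. We also prove that the measurement transition line of the paramagnet ends at this point. No replica limit, expansion or numerical input is used.

### A. Overview of this work

Section II states the theorem. The main task is to show that an arbitrarily small excess of measurement produces order.

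In Sec. III we spend the excess on pairs surrounding one site, over many scales. Each scale improves our knowledge of that site by an amount that the enlarged symmetry lets us bound. Some of the new information is redundant, and we control this with an entropy inequality. The outcome is a large finite scale at which correlations exceed their critical size by any prescribed factor.

Section IV shows that such correlations survive repeated doubling of the scale. Section V combines the two steps.

Several ingredients have precedents. Accumulating a gain over logarithmically many scales is Kesten's idea in percolation [12], and doubling with summable losses is Dyson's [13]. The critical size $L^{(d+\alpha)/2}$ of a block is familiar from long-range percolation [14]. Exchanging all-to-all pair measurements for site measurements is a standard device in mean-field inference [15], and weak long-range data were used to synchronize blocks in Ref. [16]. The estimates below must in addition handle a prior with critical correlations.

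## II. Measuring long-range Ising models

### A. Setup

Let $\Lambda=[-n,n]^d\cap\mathbb Z^d$, and let $|x|$ denote the sup norm. The prior is the Gibbs measure with free boundary conditions,

$$\nu(S)\propto\exp\Big(\sum_{\{x,y\}\subset\Lambda}J(x-y)S_xS_y\Big).\tag{1}$$

The couplings are nonnegative and summable. They include the inverse temperature, which is set to its critical value. We write $\nu(f)$ for prior averages, $G(x)$ for the infinite-volume two-point function, and $\chi(r)=\sum_{|x|<r}G(x)$.

Every product $S_xS_y$ is measured with an independent Gaussian error of variance $1/(2\Gamma_{xy})$, where

$$\Gamma_{xy}=\tfrac12(1+\delta)J(x-y).\tag{2}$$

Angle brackets denote posterior averages, and $\mathbb E$ averages over outcomes. The order parameter is the spatially averaged Edwards-Anderson correlator,

$$Q_\Lambda=\frac1{|\Lambda|^2}\sum_{x,y\in\Lambda}\mathbb E\langle S_xS_y\rangle^2.\tag{3}$$

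Let $Q_-$ and $Q_+$ be its lower and upper limits as $n\to\infty$.

Our only assumption concerns the *unmeasured* model. For some $0<\alpha<d$ and positive constants $a\le1$, $c_0$, $C_0$,

$$J(x)\ge a|x|^{-d-\alpha}\ \ (x\neq0),\qquad c_0r^\alpha\le\chi(r)\le C_0r^\alpha\ \ (r\ge1).\tag{4}$$

This expresses the long-range exponent $\eta=2-\alpha$. It is a theorem in the following cases (App. B):

- $J(x)\propto|x|_1^{-d-\alpha}$, with or without an added nearest-neighbor coupling, for all $d\ge1$ and $0<\alpha<1$.
- The spread-out models of Chen and Sakai [17], for $0<\alpha<2$ and $d>2\alpha$.

Unspecified constants below depend only on $d,\alpha,a,c_0,C_0$.

### B. Measurement phases

**Theorem.** *Assume (4).*

*(i) For $\delta\le0$, we have $\mathbb E\langle S_xS_y\rangle^2\le G(x-y)$ and $Q_+=0$.*

*(ii) For $0<\delta\le1$,*

$$Q_-\ge\exp\!\big(-C\delta^{-p}\big)>0,\qquad p=\frac{3d+\alpha}{d-\alpha}.\tag{5}$$

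*By monotonicity, $Q_->0$ for every $\delta>0$.*

*(iii) $Q_+\to0$ as $\delta\downarrow0$.*

*(iv) Replace $J$ by $\tau J$ in (1) and (2), with $0<\tau<1$. The threshold $\delta_c(\tau)=\inf\{\delta:Q_->0\}$ is nonnegative and tends to zero as $\tau\uparrow1$.*

The main statement is (ii). Part (i) follows directly from the known symmetry.

The expansion parameter of Ref. [3] is $\epsilon=3\alpha-d$, and that expansion requires $\alpha<d/2$. In $d=1$ the theorem covers the whole range $0<\alpha<1$, including $\alpha>1/2$. In $d=2$ it includes the interacting range $2/3<\alpha<1$.

### C. Gaussian measurements and enlarged symmetry

Write $S_A=\prod_{x\in A}S_x$. To measure $S_A$ with *precision* $\eta$ is to observe $Y=\eta S_A+\sqrt\eta\,z$, with $z$ standard normal. Precisions of independent measurements add, and (2) corresponds to precision $2\Gamma_{xy}=(1+\delta)J(x-y)$.

For any vector of observables $O$ and smooth function $\varphi$ (App. A),

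$$\partial_\eta\,\mathbb E\,\varphi(\langle O\rangle)=\tfrac12\,\mathbb E\sum_{i,j}\partial_i\partial_j\varphi(\langle O\rangle)\,\langle O_i;S_A\rangle\langle O_j;S_A\rangle,\tag{6}$$

where the semicolon denotes a covariance. In particular, averages of convex functions of posterior means increase with every precision. We refer to this as *monotonicity*.

Let $\Phi_x=S^1_xS^2_x$ be the overlap of two independent posterior samples. The next lemma is the symmetry of Refs. [3,4], in a form that allows magnetic fields.

**Lemma 1.** *Let the prior be $\pi(S)\propto\exp\sum_AK_AS_A$ with $K_A>0$, and measure each $S_A$ with precision $K_A$. Then $\Phi$, averaged over outcomes, has law $\pi$. In particular, $\mathbb E\langle S_{A'}\rangle^2=\pi(S_{A'})$ for every set $A'$.*

*Proof.* Put $W_A=Y_A+K_A$ and $Z(W)=\sum_Se^{\sum_AW_AS_A}$. The posterior has couplings $W$, and the density of $W$ is proportional to

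$$Z(W)\,e^{\sum_AW_A}\,e^{-\sum_AW_A^2/2K_A}.$$

For $\sigma\in\{\pm1\}^\Lambda$, the substitution $W_A\to\sigma_AW_A$ preserves $Z(W)$, the Gaussian factor, and the conditional law of $\Phi$. Averaging over $\sigma$ therefore replaces $e^{\sum_AW_A}$ by a constant times $Z(W)$. The two factors of $Z$ cancel the normalizations of the two samples. The remaining Gaussian integral is

$$\prod_A\int dW_A\,e^{-W_A^2/2K_A+W_A(S_A^1+S_A^2)}\propto e^{\sum_AK_A\Phi_A}.\qquad\square$$

We also need bounds away from the symmetric point. Add further measurements of precisions $\eta_A$, and put $H_\eta(S)=\sum_A\eta_AS_A$. Let

$$\mathcal L=\big\langle e^{\sum_A(Y_AS_A-\eta_A/2)}\big\rangle_{\rm old}$$

be the likelihood ratio of the new outcomes relative to pure noise, given the old ones.

**Lemma 2.** *After adding these measurements to those of Lemma 1, we have for any function $f$*

$$\mathbb E\,e^{\langle f(\Phi)\rangle}\le\pi\big(e^{2f+H_\eta}\big)^{1/2},\qquad\mathbb E\ln\mathcal L\le\ln\pi\big(e^{H_\eta}\big).\tag{7}$$

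*Proof.* Let $\mathbb E_0$ average with the new outcomes replaced by pure noise, so that $\mathbb E[\,\cdot\,]=\mathbb E_0[\mathcal L\,\cdot\,]$. The factor $\mathcal L^2$ cancels the normalizations of two posterior samples. Integrating over the noise and applying Lemma 1 gives, for any $u$,

$$\mathbb E_0\big[\mathcal L^2\langle u(\Phi)\rangle\big]=\mathbb E\big\langle u(\Phi)e^{H_\eta(\Phi)}\big\rangle_{\rm old}=\pi\big(ue^{H_\eta}\big).$$

By the Cauchy-Schwarz and Jensen inequalities, $(\mathbb Ee^{\langle f\rangle})^2\le\mathbb E_0[\mathcal L^2\langle e^{2f}\rangle]$. Also $\mathbb E\ln\mathcal L\le\ln\mathbb E\mathcal L=\ln\mathbb E_0\mathcal L^2$. $\square$

## III. Amplification across scales

### A. Block spins and a tilted prior

Define

$$\theta=\frac{d+\alpha}2,\qquad\omega=\frac{d-\alpha}2=d-\theta=\theta-\alpha>0.$$

A *level-$k$ cube* is a dyadic cube of side $2^k$, and $X_b=\sum_{x\in b}S_x$ is the spin of a cube $b$.

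We use the Griffiths inequalities and two Gaussian bounds [18]. For $X=\sum_xh_xS_x$ with all $h_x\ge0$, these read

$$\nu(X^4)\le3\nu(X^2)^2,\qquad\nu(e^X)\le e^{\nu(X^2)/2}.\tag{8}$$

If $b\subset b'$ have levels $j\le k$, then (4) gives

$$\nu(X_bX_{b'})\le C_0\,2^{dj+\alpha k}.\tag{9}$$

In infinite volume, a cube of level $k\ge1$ has $\sum_{x,y\in b}G(x-y)\ge2^{(k-1)d}\chi(2^{k-1})$. Finite-volume correlations increase to $G$. Hence, for any fixed $\ell$ and all large enough $n$,

$$\nu(X_b^2)\ge c_1\,2^{2\theta k}\tag{10}$$

for every cube $b\subset[-n/2,n/2]^d$ of level $k\le\ell$. The constant $c_1$ does not depend on $\ell$.

Fix a level-$\ell$ cube $B$ in this central region. Set $X=X_B$ and $h=\kappa2^{-\theta\ell}$, with $\kappa^2=\min\{a,1/(3C_0)\}$. Introduce the auxiliary prior

$$\pi(S)=Z^{-1}e^{hX-h^2X^2/2}\,\nu(S).\tag{11}$$

It has a field $h$ on $B$, and the couplings inside $B$ are reduced by $h^2$. Since $h^2\le J(x-y)$ there, $\pi$ is ferromagnetic.

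The tilt in (11) is at most $e^{1/2}$, and $h^2\nu(X^2)\le1/3$ by (9). Jensen's inequality then gives $e^{-1/6}\le Z\le e^{1/2}$. It follows that

$$\pi\le2\nu,\qquad\pi(X)\ge\tfrac14h\,\nu(X^2),\qquad\pi(X_b^2)\ge\tfrac14\nu(X_b^2).\tag{12}$$

For the last two bounds, spin-flip symmetry of $\nu$ replaces $e^{hX}$ by $\sinh hX$ and $\cosh hX$ respectively. Now use $X\sinh hX\ge hX^2$, $\cosh hX\ge1$ and $e^{-y}\ge1-y$. Finally, (8) and Cauchy-Schwarz give $\nu(X_b^2X^2)\le3\nu(X_b^2)\nu(X^2)$, and the same for $b=B$.

The critical size of a block spin is $2^{\theta\ell}$. The following proposition says that a small excess of measurement beats it by an arbitrarily large factor.

**Proposition 3.** *There are constants $m_0$ and $c_2>0$ with the following property. Let $0<s\le1$, $m\ge m_0$ and $\ell\ge2^{\theta m}/s$. With prior $\pi$, measure all pairs with precision $J(x-y)+4s|x-y|^{-2\theta}$, and all spins in $B$ with precision $h$. Then, for large $n$,*

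$$\sum_{x\in B}\mathbb E\langle S_x\rangle^2\ge c_2\,2^{\omega m}\,2^{\theta\ell}.\tag{13}$$

The proof occupies the rest of this section. We take $m_0$ large enough that $\ell\ge2m$.

### B. Measurements surrounding one site

Fix $x\in B$, and let $b_k$ be the level-$k$ cube containing $x$. Define $\varepsilon_{uv}\ge0$, for ordered pairs, by

$$H(S)=\sum_{u,v}\varepsilon_{uv}S_uS_v=\sum_{k=0}^{\ell-m}2^{-2\theta(k+m)}X_{b_k}X_{b_{k+m}}.\tag{14}$$

Two sites in one level-$j$ cube have $|u-v|<2^j$. So for $u\ne v$,

$$\varepsilon_{uv}+\varepsilon_{vu}\le2\sum_{j:\,2^j>|u-v|}2^{-2\theta j}\le4|u-v|^{-2\theta}.\tag{15}$$

Start from the symmetric measurement of $\pi$ in Lemma 1. Add precision $t\varepsilon_{uv}$ on each ordered pair, for $0\le t\le s$. (Terms with $u=v$ measure a constant and have no effect on the posterior.) By (15), this experiment is less informative than the one in Proposition 3. It therefore suffices to bound $q_x(t)=\mathbb E\langle S_x\rangle^2$ for it, separately for each $x$.

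Equation (6) and the inequality $(y-z)^2\ge y^2/2-z^2$ give

$$\begin{aligned}q_x'&=\sum_{u,v}\varepsilon_{uv}\,\mathbb E\big(\langle S_xS_uS_v\rangle-\langle S_x\rangle\langle S_uS_v\rangle\big)^2\\&\ge\tfrac12\sum_{u,v}\varepsilon_{uv}\,\mathbb E\langle S_xS_uS_v\rangle^2-\mathbb E\big[\langle S_x\rangle^2F\big],\end{aligned}\tag{16}$$

where $F=\sum_{u,v}\varepsilon_{uv}\langle S_uS_v\rangle^2=\langle H(\Phi)\rangle$. The first term is the gain. The second accounts for redundant information.

Monotonicity, Lemma 1 and the second Griffiths inequality give

$$\mathbb E\langle S_xS_uS_v\rangle^2\ge\pi(S_xS_uS_v)\ge\pi(S_xS_u)\,\pi(S_v).$$

The gain is thus at least

$$r_x=\tfrac12\sum_{k=0}^{\ell-m}2^{-2\theta(k+m)}\,\pi(S_xX_{b_k})\,\pi(X_{b_{k+m}}).$$

Now sum over $x$. The sum over a level-$k$ cube $b$ produces $\pi(X_b^2)\ge c_12^{2\theta k}/4$. Each level-$(k+m)$ cube contains $2^{dm}$ such cubes, and the factors $\pi(X_{b_{k+m}})\ge0$ add up to $\pi(X)$. Using (10) and (12),

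$$\sum_{x\in B}r_x\ge\frac{c_1}8(\ell-m+1)\,2^{-\alpha m}\pi(X)\ge c\,\ell\,2^{-\alpha m}\,2^{\theta\ell}.\tag{17}$$

### C. Bounding the redundancy

The weight $\langle S_x\rangle^2$ in (16) can favor rare outcomes, so a bound on $\mathbb EF$ is not enough. However, the entropy cost of this weight is only linear in the number of scales.

For a probability density $w$, the entropy inequality states that $\mathbb E[wf]\le\mathbb E[w\ln w]+\ln\mathbb Ee^f$. Take $w=\langle S_x\rangle^2/q_x\le1/q_x$. For any $\lambda>0$,

$$\mathbb E\big[\langle S_x\rangle^2F\big]\le\frac{q_x}\lambda\Big(\ln\frac1{q_x}+\ln\mathbb E\,e^{\lambda F}\Big).\tag{18}$$

We have $q_x\ge\pi(S_x)\ge\tanh h\ge h/2$, so $\ln(1/q_x)\le C\ell$.

For the exponential moment, put $\xi_k=2^{-\theta k}X_{b_k}$. Then

$$H=2^{-\theta m}\sum_{k=0}^{\ell-m}\xi_k\xi_{k+m}\le2^{-\theta m}\sum_{k=0}^\ell\xi_k^2.\tag{19}$$

By (9), $0\le\nu(\xi_j\xi_k)\le C_02^{-\omega|j-k|}$. This covariance matrix therefore has operator norm at most $D=C_0\sum_{i\in\mathbb Z}2^{-\omega|i|}$.

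Decouple the squares using independent standard normals $z_k$. All moments of the $\xi_k$ are nonnegative, so replacing $z_k$ by $|z_k|$ gives an upper bound. Equation (8) then yields

$$\nu\big(e^{\sum_k\xi_k^2/4D}\big)\le\mathbb E_z\,\nu\big(e^{\sum_k|z_k|\xi_k/\sqrt{2D}}\big)\le\mathbb E_z\,e^{\sum_kz_k^2/4}=2^{(\ell+1)/2}.\tag{20}$$

Choose $\lambda=2^{\theta m}/(12D)$, with $m_0$ large enough that $\lambda\ge1\ge t$. Lemma 2, the bound $\pi\le2\nu$, and (19)–(20) give

$$\big(\mathbb E\,e^{\lambda F}\big)^2\le\pi\big(e^{(2\lambda+t)H}\big)\le2\cdot2^{(\ell+1)/2}.$$

Substituting into (18),

$$\mathbb E\big[\langle S_x\rangle^2F\big]\le\beta q_x,\qquad\beta=C_1\ell\,2^{-\theta m}.\tag{21}$$

Thus $q_x'(t)\ge r_x-\beta q_x(t)\ge r_x-\beta q_x(s)$. Integration over $t$ gives $q_x(s)\ge sr_x/(1+s\beta)$. By (17),

$$\sum_{x\in B}q_x(s)\ge\frac{c\,s\ell\,2^{-\alpha m}}{1+C_1s\ell\,2^{-\theta m}}\,2^{\theta\ell}\ge\frac c{1+C_1}\,2^{(\theta-\alpha)m}\,2^{\theta\ell},$$

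where the last step uses $s\ell2^{-\theta m}\ge1$. This proves Proposition 3. $\square$

The gain scales as $2^{-\alpha m}$ and the redundancy as $2^{-\theta m}$. The gain wins precisely when $\alpha<d$, which is why the argument extends beyond the mean-field regime.

## IV. A finite-size criterion for strong measurement

The site measurements of Sec. III are a device, since the actual observer has only pair data. We now show how to trade one kind for the other. Throughout this section, the prior and any previously collected data are arbitrary.

For a cube $B$, define the posterior moments

$$\bar S=(\langle S_u\rangle)_{u\in B},\qquad\mathsf C=(\langle S_uS_v\rangle)_{u,v\in B},\qquad\tilde{\mathsf C}=\mathsf C-\bar S\bar S^T.$$

Add precision $g$ on every ordered pair in $B$ and precision $h$ on every site of $B$. With $\|\cdot\|$ the Frobenius norm, let

$$N(g,h)=\mathbb E\|\mathsf C\|,\qquad P(g,h)=\mathbb E|\bar S|^2.$$

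Both increase with $g$ and $h$. Since $\tilde{\mathsf C}$ and $\bar S\bar S^T$ are positive semidefinite,

$$\max\{|\bar S|^2,\|\tilde{\mathsf C}\|\}\le\|\mathsf C\|\le|\bar S|^2+\|\tilde{\mathsf C}\|.\tag{22}$$

Equation (6) gives $\partial_hP=\mathbb E\|\tilde{\mathsf C}\|^2$.

### A. Adding site measurements

**Lemma 4.** *If $N(0,0)\ge N_0>0$, then*

$$P(0,h)\ge N_0-\frac{N_0}{1+hN_0}.\tag{23}$$

*Proof.* By (22), $\partial_hP\ge(\mathbb E\|\tilde{\mathsf C}\|)^2\ge(N-P)^2$. So $y=N_0-P$ obeys $y'\le-y^2$ while it is positive, and $y(0)\le N_0$. Integration gives (23). $\square$

### B. Removing site measurements

**Lemma 5.** *Let $\bar P=h^{-1}\int_0^hP(0,h')\,dh'$. For $g>0$,*

$$N(g,0)\ge\bar P-\frac3g\sqrt{h^3\bar P}.\tag{24}$$

*Proof.* View $\mathsf C=\langle S\otimes S\rangle$ as a nonzero vector, and let $\Pi$ project orthogonally to it. The Hessian of the norm is $\Pi/\|\mathsf C\|$. Let $\mathsf K$ be the posterior covariance matrix of $S\otimes S$, and $\mathsf R$ the covariance of $S\otimes S$ with $S$. By (6),

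$$\partial_gN=\mathbb E\frac{\|\Pi\mathsf K\|^2}{2\|\mathsf C\|},\qquad\partial_hN=\mathbb E\frac{\|\Pi\mathsf R\|^2}{2\|\mathsf C\|}.$$

For centered random vectors $U,V$ and an independent copy $(U',V')$,

$$\|\langle UV^T\rangle\|^2=\langle(U\cdot U')(V\cdot V')\rangle\le\|\langle UU^T\rangle\|\,\|\langle VV^T\rangle\|.$$

Hence $\|\Pi\mathsf R\|^2\le\|\Pi\mathsf K\Pi\|\,\|\tilde{\mathsf C}\|\le\|\Pi\mathsf K\|\,\|\tilde{\mathsf C}\|$. Cauchy-Schwarz and $\|\tilde{\mathsf C}\|\le\|\mathsf C\|$ now give

$$\partial_hN\le(\partial_gN)^{1/2}\big(\mathbb E\|\tilde{\mathsf C}\|\big)^{1/2}\le(\partial_gN)^{1/2}(\partial_hP)^{1/4}.\tag{25}$$

For $0\le u\le g$, set $f(u)=h^{-1}\int_0^hN(u,h')\,dh'$, and put $N_*=N(g,0)$. Integrate (25) over $h'\in[0,h]$, using Hölder's inequality, $P\le N$ and $N(u,0)\le N_*$. This gives

$$N(u,h)-N_*\le h^{3/4}f'(u)^{1/2}N(u,h)^{1/4}.$$

Suppose that $y=f(0)-N_*>0$. Then $N(u,h)\ge f(u)>N_*$. The function $v\mapsto(v-N_*)^2/\sqrt v$ increases for $v>N_*$, so

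$$f'\ge h^{-3/2}\,(f-N_*)^2/\sqrt f.$$

Since $f$ stays finite on $[0,g]$,

$$\frac g{h^{3/2}}\le\int_{f(0)}^\infty\frac{\sqrt v\,dv}{(v-N_*)^2}\le\frac{\sqrt{N_*}}y+\frac2{\sqrt y}\le\frac{3\sqrt{f(0)}}y.$$

Therefore $N_*\ge f(0)-3\sqrt{h^3f(0)}/g$, and this is trivially true if $y\le0$. The right side increases with $f(0)$ wherever it is positive. Since $f(0)\ge\bar P$, (24) follows. $\square$

### C. Doubling the scale

Write $N_b$ for $\mathbb E\|\mathsf C\|$ on the cube $b$, without site measurements.

**Proposition 6.** *For $0<\alpha<d$ there is a constant $A_0=A_0(d,\alpha)$ with the following property. Let $s>0$, and suppose that every level-$\ell$ cube $b$ inside a dyadic cube $B^*$ satisfies*

$$N_b\ge n_\ell\ge A_0\,s^{-1/2}\,2^{\theta\ell}.\tag{26}$$

*Then, after adding precision $4s|x-y|^{-2\theta}$ on all pairs,*

$$N_{B^*}/|B^*|\ge\tfrac12\,n_\ell\,2^{-d\ell}.\tag{27}$$

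*Proof.* At stage $k>\ell$, add precision $s2^{-2\theta k}$ on every ordered pair within each level-$k$ cube. As in (15), the total used by all stages is at most $4s|x-y|^{-2\theta}$.

Suppose that $N_b\ge n_k$ for all level-$k$ cubes after stage $k$. Consider a level-$(k+1)$ cube $B$. Set

$$h=\sqrt s\,2^{-\theta(k+1)},\qquad g=h^2,\qquad y_k=hn_k,$$

and assume $y_k\ge16$.

The quantity $P$ is additive over the $2^d$ children of $B$. Apply Lemma 4 to each child, and use monotonicity and $\ln(1+y)\le\sqrt y$. This gives

$$\bar P\ge2^dn_k\Big(1-\frac{\ln(1+y_k)}{y_k}\Big)\ge2^dn_k\big(1-y_k^{-1/2}\big)\ge n_k.$$

By Lemma 5, after stage $k+1$ we have $N_B\ge\bar P(1-3y_k^{-1/2})$. We may therefore take

$$n_{k+1}=2^dn_k\big(1-4y_k^{-1/2}\big),\qquad y_{k+1}=2^\omega y_k\big(1-4y_k^{-1/2}\big).$$

If $A_0$ is large, induction gives $y_{k+1}\ge2^{\omega/2}y_k$ and $\sum_k4y_k^{-1/2}\le1/2$. The product of the loss factors is then at least $1/2$, which is (27). $\square$

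## V. The critical point and the phase diagram

### A. The strong-measurement phase

We prove part (ii). Put $s=a\delta/12$. By (4), the excess precision $\delta J(x-y)$ contains three independent portions of size $4s|x-y|^{-2\theta}$.

Let $m\ge m_0$ be the least integer such that

$$c_2\,2^{\omega m}\ge\max\{576\,s^{-2},\ 8A_0\,s^{-1/2}\}.\tag{28}$$

Set $\ell=\lceil2^{\theta m}/s\rceil$. Then $\ell\le Cs^{-1-2\theta/\omega}\le C'\delta^{-p}$. Define $P_*=c_22^{\omega m}2^{\theta\ell}$, and take $n$ large.

**First portion.** Consider any central level-$\ell$ cube $B$, with its tilted prior $\pi$. Proposition 3 gives $P\ge P_*$ whenever the site precision is at least $h=\kappa2^{-\theta\ell}$.

**Second portion.** Apply Lemma 5 with site precision $2h$ and pair precision $g=s2^{-2\theta\ell}$. Here $\bar P\ge P_*/2$. Since $\kappa\le1$, (28) gives

$$(2h)^3/g^2\le8s^{-2}2^{\theta\ell}\le\bar P/36.$$

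Hence $N_B\ge\bar P/2\ge P_*/4$ for the prior $\pi$, using pair data only.

**Return to the true prior.** If $p(Y|S)$ is the density of the pair data, then for any prior $\rho$,

$$N_B=\int dY\,\Big\|\sum_S\rho(S)\,p(Y|S)\,(S_uS_v)_{u,v\in B}\Big\|.$$

The matrices in the sum are positive semidefinite, and the Frobenius norm is monotone on such matrices. Since $\nu\ge\pi/2$, the true prior has $N_B\ge P_*/8$. This holds for every central level-$\ell$ cube.

**Third portion.** By (28), condition (26) holds with $n_\ell=P_*/8$. Apply Proposition 6 to $B^*=[0,2^k)^d$, where $n/4<2^k\le n/2$. Then

$$Q_\Lambda\ge\frac{\mathbb E\|\mathsf C_{B^*}\|^2}{|\Lambda|^2}\ge\Big(\frac{N_{B^*}}{|\Lambda|}\Big)^2\ge c\,2^{-2\omega\ell}.$$

Together with $\ell\le C'\delta^{-p}$, this proves (5).

### B. The weak side and continuity

For $\delta\le0$, monotonicity and Lemma 1 give $\mathbb E\langle S_xS_y\rangle^2\le\nu(S_xS_y)\le G(x-y)$. So $Q_\Lambda\le\chi(2n+1)/|\Lambda|\to0$, which proves (i).

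For (iii), start from the symmetric measurement of $\nu$. Add the excess $\delta J$, and then site measurements of precision $h$ on all of $\Lambda$. Let $\mu(h)$ be the infinite-volume Ising magnetization in field $h$, and let $\hat J=\sum_xJ(x)$. Lemma 2 and the Griffiths inequalities give

$$\mathbb E\ln\mathcal L\le\tfrac12\delta\hat J|\Lambda|+\ln\nu\big(e^{hX_\Lambda}\big)\le|\Lambda|\big(\tfrac12\delta\hat J+h\mu(h)\big).$$

The likelihood ratio factorizes over the two additions. The first factor contributes a relative entropy, which is nonnegative. By App. A, the second contributes $\frac12\int_0^hP\,dh'$. Lemma 4, with $B=\Lambda$, bounds this from below:

$$\mathbb E\ln\mathcal L\ge\tfrac12\big[hN_\Lambda-\ln(1+h|\Lambda|)\big].$$

Since $\|\mathsf C\|\le|\Lambda|$, we also have $Q_\Lambda\le N_\Lambda/|\Lambda|$. Taking $h=\sqrt\delta$ yields

$$Q_+\le\hat J\sqrt\delta+2\mu(\sqrt\delta).\tag{29}$$

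For translation-invariant, summable, irreducible ferromagnets, absence of long-range order in the critical free state implies $\mu(0^+)=0$ [19]. The upper bound in (4) supplies this hypothesis, so (iii) follows.

### C. The paramagnetic transition line

For $\tau<1$, the proof of (i) still applies, so $\delta_c(\tau)\ge0$.

Now fix $\delta\in(0,1]$, and choose $\ell$ as in Sec. V A, using the constants $a/2$, $c_0/2$ and $C_0$. The proof of (ii) needs the lower bound on $\chi(r)$ only for $r\le2^\ell$. The free two-point function increases to $G$ as $\tau\uparrow1$. All the required bounds therefore hold for $\tau$ close to $1$, and then $\delta_c(\tau)\le\delta$. This proves (iv) and completes the proof of the theorem. $\square$

### D. Short-range models

Part (i) and Eq. (29) did not use the long-range tail. For nearest-neighbor interactions in $d\ge2$, where $\mu(0^+)=0$ and the critical correlations decay [19], they show that $Q_+=0$ for $\Gamma\le J_c/2$ and that $Q_+\to0$ as $\Gamma\downarrow J_c/2$.

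Proposition 6 applies as well. At $\delta=0$, Lemma 1, Eq. (8) and Hölder's inequality give

$$N_b\ge\mathbb E\Big\langle\Big|\sum_{x\in b}\Phi_x\Big|\Big\rangle=\nu(|X_b|)\ge\sqrt{\nu(X_b^2)/3}.$$

So if $\chi(r)/r^{\alpha'}\to\infty$ for some $0<\alpha'<d$, an arbitrarily weak additional measurement decaying as $r^{-d-\alpha'}$ produces order. On the square lattice, where $\eta=1/4$, this holds for all $0<\alpha'<7/4$.

## VI. Outlook

For long-range interactions, the enlarged-symmetry point is now known to be the transition. The exact identity $\mathbb E\langle S_xS_y\rangle^2=\nu(S_xS_y)$ of Refs. [3,4] therefore gives the Edwards-Anderson correlator at the threshold itself. In particular, no intermediate phase lies between $\Gamma=J/2$ and the onset of order. Three questions remain open.

*Nearest-neighbor measurements.* We have not proved order for all $\Gamma>J_c/2$ in the nearest-neighbor model. Sections III and IV both use fresh pair measurements at every scale, and we have no short-range substitute for them.

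*The onset of order.* The bound (5) is not expected to be sharp. Scaling predicts a power of $\delta$, and our argument does not determine the correlation-length exponent.

*Generic protocols.* The proof uses the microscopic symmetry. It does not establish that the symmetry emerges for protocols that lack it.

## Appendix A: Derivatives with respect to precision

These identities are standard in Gaussian filtering; see Ref. [20] for the information-theoretic form. Realize all precisions together as $Y_\eta=\eta S_A+B_\eta$, with $B_\eta$ a Brownian motion. The posterior is the old one reweighted by $e^{Y_\eta S_A}$. Itô's formula gives

$$d\langle O\rangle=\langle O;S_A\rangle\,dI,\qquad d\ln\mathcal L=\langle S_A\rangle\,dI+\tfrac12\langle S_A\rangle^2d\eta.$$

Here $dI=dY-\langle S_A\rangle\,d\eta$ is a Brownian increment in the observer's filtration. The first identity implies (6). The second, summed over site measurements, gives $\mathbb E\ln\mathcal L=\frac12\int_0^hP\,dh'$. All sums are finite, so no limits need to be exchanged.

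## Appendix B: The assumption on the unmeasured model

Take $J(x)\propto|x|_1^{-d-\alpha}$ with $0<\alpha<1$, possibly with an added nearest-neighbor coupling. Both bounds on $\chi$ are known, and we recall their derivation.

*Upper bound.* The interaction is reflection positive. The infrared bound [21] gives $\hat G(k)\le C|k|^{-\alpha}$, uniformly as the temperature decreases to its critical value. For a cube $b$ of side $r$, the quantity $r^{-d}\sum_{x,y\in b}G(x-y)$ is the integral of $\hat G$ against a Fejér kernel of unit mass and height at most $r^d$. Splitting the integral at $|k|=1/r$ bounds it by $Cr^\alpha$. Left-continuity of the free state extends this to criticality. Applying it to a cube of side $2r$ gives $\chi(r)\le C_0r^\alpha$.

*Lower bound.* At criticality, the Simon-Lieb inequality [22] implies, for every finite set $b$ and every $x\in b$,

$$\sum_{u\in b}\sum_{v\notin b}G(x-u)J(u-v)\ge1.$$

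Summing over $x$ in a cube of side $r$ gives

$$r^d\le\chi(r)\sum_zJ(z)\min\{r^d,\ d|z|r^{d-1}\}\le C\chi(r)\,r^{d-\alpha},$$

where the last step uses $\alpha<1$.

For the sufficiently spread-out interactions of Ref. [17], $J(x)$ is comparable to $|x|^{-d-\alpha}$. That work proves that $G(x)$ is asymptotic to a positive multiple of $|x|^{\alpha-d}$ when $0<\alpha<2$ and $d>2\alpha$. This also implies (4).
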